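# Six contamination models, two sample complexities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vallinayagam, Pensia and Jog showed that the sample complexities of binary hypothesis testing under Huber, total variation and subtractive contamination, oblivious or adaptive, bound one another after the contamination level is rescaled. The two ends of these bounds can be polynomially far apart. We show that, after an explicit change of parameter, five of the six models have the same sample complexity up to universal constants. Only oblivious subtractive contamination differs, and we determine by how much. We give an explicit formula for all six complexities, valid for convex composite hypotheses. The formula shows that the stability threshold for Huber and total variation contamination is $\varepsilon^{3/2}$, which was an open question.

## 1. Introduction

### 1.1 Setting

Let $\mathcal P,\mathcal Q$ be nonempty sets of distributions on a finite set $\mathcal X$, and put
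$$t=\inf\{d_{\rm TV}(p,q):p\in\mathcal P,\ q\in\mathcal Q\}.$$
We use the six models of [VPJ]. Suppose the true distribution is $p$. In the *oblivious* models we observe $n$ i.i.d. points from an arbitrary distribution $p'$ satisfying the following constraint.

- TV: $d_{\rm TV}(p',p)\le\varepsilon$.
- Hub: $p'\ge(1-\varepsilon)p$.
- Sub: $p'\le(1+\varepsilon)p$.

In the *adaptive* models an adversary first sees an i.i.d. sample from $p$. Put $k=\lfloor\varepsilon n\rfloor$.

- ATV: it sees $n$ points, replaces $k$ of them, and shuffles.
- AHub: it sees $n-k$ points, adds $k$ points, and shuffles.
- ASub: it sees $n$ points and replaces $k$ of them by $\perp$.

The risk of a possibly randomised test is the sum of its two worst-case error probabilities. Fix $\beta\in(0,1/10]$ and put $L=\log(1/\beta)$. For a model $\rm M$, let $n_{\rm M}(\varepsilon)$ be the least $n\ge1$ at which some test has risk at most $\beta$, or $\infty$ if there is none. Constants in $\lesssim$ and $\asymp$ are universal unless shown as subscripts. In particular they do not depend on $|\mathcal X|$.

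### 1.2 Previous results

Huber [Hub] found least favourable pairs for TV and Hub, and [VPJ] did so for Sub. For $\beta=1/10$, the oblivious sample complexity is of the order of the inverse squared Hellinger distance of this pair [LC]. The pair is defined through implicit equations.

To my knowledge, the best comparisons between the models are the main results of [VPJ, §§6–7]. They concern simple hypotheses and constant error. For $\delta>0$ and $\varepsilon\le t/4$, with $\varepsilon$ small in terms of $\delta$ in (b) and (c), they read:
$$
\begin{aligned}
&\text{(a)}\quad n_{\rm Hub}(\varepsilon)\lesssim n_{\rm TV}(\varepsilon)\lesssim n_{\rm Hub}(2\varepsilon),\\
&\text{(b)}\quad n_{\rm Sub}(\varepsilon)\lesssim n_{\rm TV}(\varepsilon)\lesssim_\delta n_{\rm Sub}((2+\delta)\varepsilon),\\
&\text{(c)}\quad n_{\rm Sub}(\varepsilon)\lesssim n_{\rm Hub}(\varepsilon)\lesssim_\delta n_{\rm Sub}((1+\delta)\varepsilon),\\
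&\text{(d)}\quad n_{\rm M}((1-\delta)\varepsilon)\lesssim_\delta n_{\rm AM}(\varepsilon)\lesssim_\delta n_{\rm M}((1+\delta)\varepsilon),\qquad {\rm M}\in\{{\rm TV,Hub,Sub}\}.
\end{aligned}
$$
The same paper shows that an $o(\varepsilon)$ change of level can change the sample complexity polynomially. So none of (a)–(d) determines its middle term up to constants. For TV and Hub, it proves stability under changes of size $O(\varepsilon^2)$, exhibits jumps for changes of size $\varepsilon^{\alpha}$ with $\alpha<3/2$, and asks for the true threshold. It also notes that no formula in terms of $p,q,\varepsilon$ is known, and asks whether the comparisons extend to other testing problems.

At equal levels, only polynomial relations between adaptive and oblivious complexity were known in general ([BV], and [VPJ, §1.3]). A polynomial gap does occur for a non-convex problem [CHLLN]. In local asymptotic theory, Huber radius $2\varepsilon$ and TV radius $\varepsilon$ play the same role [Rie], but that theory does not give bounds uniform in $p$ and $q$.

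### 1.3 New results

For nonnegative vectors $\mu,\nu$ on $\mathcal X$ and $s\in[0,1]$, put
$$T_{\mu,\nu}(s)=\sum_x\big((1-s)\mu(x)-(1+s)\nu(x)\big)_+ .$$
For $\tau\ge0$ and $\kappa\in\{-1,0,1\}$, put
$$D^\kappa_\tau(p,q)=\int_0^1\Big[\big(T_{p,q}(s)-(1+\kappa s)\tau\big)_++\big(T_{q,p}(s)-(1+\kappa s)\tau\big)_+\Big]ds .$$
Write $D_\tau=D^0_\tau$ and $S_\tau=D^{-1}_\tau$. Without arguments, these symbols denote the minimum over $\mathcal P\times\mathcal Q$.

Theorems 1–3 make the following assumption.

> **(A)** $\mathcal P$ and $\mathcal Q$ are compact and convex, and either $\beta=1/10$ or $t\le3/4$.

Every pair of simple hypotheses satisfies (A) when $\beta=1/10$. For small $\beta$ some bound on $t$ is needed, since one clean sample separates distributions with disjoint supports.

**Theorem 1 (main theorem).** *Let $0\le\tau\le\max\{1/5,\,t/2\}$. Then*
$$
n_{\rm TV}\Big(\frac\tau2\Big)\asymp n_{\rm Hub}\Big(\frac{\tau}{1+\tau}\Big)\asymp n_{\rm ATV}\Big(\frac\tau2\Big)\asymp n_{\rm AHub}\Big(\frac{\tau}{1+\tau}\Big)\asymp n_{\rm ASub}(\tau)\asymp\frac{L}{D_\tau},
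$$
$$
n_{\rm Sub}\Big(\frac{\tau}{1-\tau}\Big)\asymp\frac{L}{S_\tau},
$$
*where $L/0=\infty$. The three oblivious formulas hold for all $\tau\le1/2$.*

The range includes $\varepsilon\le t/4$ in every model. When $t\le1/5$, it extends all the way to the level at which testing becomes impossible. In particular (a), and the TV and Huber cases of (d), become equivalences:
$$
n_{\rm TV}(\varepsilon)\asymp n_{\rm Hub}\Big(\frac{2\varepsilon}{1+2\varepsilon}\Big),\qquad n_{\rm ATV}(\varepsilon)\asymp n_{\rm TV}(\varepsilon),\qquad n_{\rm AHub}(\varepsilon)\asymp n_{\rm Hub}(\varepsilon).
$$

The formula has a simple interpretation. Let
$$I_\pi(p,q)=\min(\pi,1-\pi)-\sum_x\min\big(\pi p(x),(1-\pi)q(x)\big)$$
be the amount by which one sample lowers the Bayes error under prior $\pi$ [DeG]. Substituting $\pi=(1\mp s)/2$ gives, for simple hypotheses,
$$
n_{\rm TV}(\varepsilon)\asymp\frac{\log(1/\beta)}{\int_0^1\big(I_\pi(p,q)-\varepsilon\big)_+\,d\pi}.
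$$

The next theorem compares the two complexities that remain.

**Theorem 2.**

1. *For all $\tau,\delta>0$, we have $\frac{\delta}{1+\delta}S_{(1+\delta)\tau}\le D_\tau\le S_\tau$.*
2. *If $\tau\le t/2$, then $D_\tau\ge S_\tau^{4/3}/6$.*

*The order $\delta$ in part 1 and the exponent $4/3$ in part 2 are optimal, already for simple hypotheses on three points.*

For $0<\delta\le1$ and $\varepsilon\le\delta/20$, this sharpens (b) and (c) to
$$
\begin{aligned}
n_{\rm Sub}(2\varepsilon)&\lesssim n_{\rm TV}(\varepsilon)\lesssim\delta^{-1}n_{\rm Sub}((2+\delta)\varepsilon),\\
n_{\rm Sub}(\varepsilon)&\lesssim n_{\rm Hub}(\varepsilon)\lesssim\delta^{-1}n_{\rm Sub}((1+\delta)\varepsilon).
\end{aligned}\tag{1}
$$
It also shows that Sub is the only one of the three models in which adaptivity costs more than a constant factor. At matched levels and constant error, the worst case is exactly $n\mapsto n^{4/3}$.

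**Theorem 3 (stability).** *For $0\le\tau\le\tau'$,*
$$0\le\sqrt{D_\tau}-\sqrt{D_{\tau'}}\le2\big(\sqrt{\tau'}-\sqrt\tau\big).$$
*In particular, if $\tau\le t/2$ and $\tau'-\tau\le\tau^{3/2}/3$, then $D_{\tau'}\ge D_\tau/4$. The scale $\tau^{3/2}$ is optimal.*

One part of Theorem 1 is exact and needs no convexity.

**Theorem 4.** *Let $\mathcal P,\mathcal Q$ be arbitrary, and let the clean sample have $n$ points. There is a function $R(n,r)$ such that, for $k\le n$, the minimax risk against an adaptive adversary equals $R(n,k)$ if it adds $k$ points, $R(n,k)$ if it deletes $k$ points, and $R(n,2k)$ if it replaces $k$ points.*

Section 7 shows that the oblivious comparisons fail without convexity.

## 2. Properties of the formula

Fix $p,q$. Put $m=p+q$ and $z=(p-q)/m$, with $z=0$ where $m=0$. Write $T_+=T_{p,q}$ and $T_-=T_{q,p}$, so that
$$T_\pm(s)=\sum m\,(\pm z-s)_+ .$$
These functions are nonincreasing and $2$-Lipschitz, with $T_\pm(0)=d_{\rm TV}(p,q)$ and $T_\pm(1)=0$. Hence
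$$
\tfrac12\big(d_{\rm TV}(p,q)-\tau\big)_+^2\le D_\tau(p,q)\le S_\tau(p,q)\le D_0(p,q)=\tfrac12\sum mz^2\le1. \tag{2}
$$
Dividing the definition of $T_\pm$ by $1-s$ shows that $T_\pm(s)/(1-s)$ is also nonincreasing. That is,
$$
T_\pm(s')\ge\frac{1-s'}{1-s}\,T_\pm(s)\qquad(0\le s'\le s<1). \tag{3}
$$

Define the clipping levels and the clipped statistic by
$$c_\pm=\min\{s\in[0,1]:T_\pm(s)\le\tau\},\qquad f^*=\max\big(-c_-,\min(z,c_+)\big).$$
If $d_{\rm TV}(p,q)\le\tau$, then $c_\pm=0$. Otherwise $T_\pm(c_\pm)=\tau$. In both cases
$$
\sum m(f^*)^2=2D_\tau(p,q),\qquad \sum mzf^*=2D_\tau(p,q)+\tau(c_++c_-). \tag{4}
$$
For the first identity, integrate $T_\pm(s)-T_\pm(c_\pm)=\sum m(\min(\pm z,c_\pm)-s)_+$ over $s\in[0,c_\pm]$. The second then follows from $\sum m(z-f^*)f^*=c_+T_+(c_+)+c_-T_-(c_-)$.

**Lemma 5.** *Let $0\le\tau<\tau'$. The following hold for every pair $(p,q)$, and hence also for the minima over $\mathcal P\times\mathcal Q$:*

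1. $\frac12D_\tau\le D^1_\tau\le D_\tau$;
2. $D_\tau\ge(1-\tau/\tau')S_{\tau'}$;
3. $\sqrt{D_{\tau'}}\ge\sqrt{D_\tau}-2(\sqrt{\tau'}-\sqrt\tau)$.

*Proof.* Let $T$ be either of $T_\pm$, and let $s\in[0,1)$.

(1) The upper bound is clear. By (3), $T(s/2)\ge\frac{1-s/2}{1-s}T(s)\ge(1+s/2)T(s)$. Therefore
$$\big(T(s/2)-(1+s/2)\tau\big)_+\ge\big(T(s)-\tau\big)_+ .$$
Integrating over $s$ and summing over both signs gives $2D^1_\tau\ge D_\tau$.

(2) Put $\lambda=1-\tau/\tau'$, so that $\tau\le(1-\lambda s)\tau'$. By (3),
$$T(\lambda s)-\tau\ge\frac{1-\lambda s}{1-s}\big(T(s)-(1-s)\tau'\big).$$
The fraction is at least $1$. Taking positive parts and integrating gives $D_\tau/\lambda\ge S_{\tau'}$.

(3) The map $\tau\mapsto D_\tau(p,q)$ is Lipschitz, with right derivative $-(c_++c_-)$. It vanishes exactly when $\tau\ge d_{\rm TV}(p,q)$. Let $0<\tau<d_{\rm TV}(p,q)$. Then $c_\pm<1$, and for $s\le c_\pm$ inequality (3) gives
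$$T_\pm(s)-\tau\ge\tau\,\frac{c_\pm-s}{1-c_\pm}\ge\tau(c_\pm-s).$$
Hence $D_\tau\ge\frac\tau2(c_+^2+c_-^2)\ge\frac\tau4(c_++c_-)^2$. So $\big|\frac{d}{d\tau}\sqrt{D_\tau}\big|\le\tau^{-1/2}$ almost everywhere on this interval. Integrating proves the claim. ∎

## 3. Proof of Theorem 4

View samples as multisets. For multisets $\mathbf x,\mathbf x'$ of size $n$, put $d(\mathbf x,\mathbf x')=n-|\mathbf x\cap\mathbf x'|$. Call a pair $(a,b)$ of $[0,1]$-valued functions on such multisets *$r$-feasible* if
$$a(\mathbf x)+b(\mathbf x')\ge1\quad\text{whenever }d(\mathbf x,\mathbf x')\le r.$$
Define
$$R(n,r)=\min_{(a,b)\ r\text{-feasible}}\Big[\sup_{p\in\mathcal P}\mathbb E_pa+\sup_{q\in\mathcal Q}\mathbb E_qb\Big],$$
where the expectations are over $n$ i.i.d. points. The minimum exists by compactness, and $R$ is nondecreasing in $r$.

This is a dual form of the optimal transport description of adversarial risk [BCM, PJ]. The argument below parallels Levenshtein's equivalence of insertion and deletion codes [Lev]. For distribution learning, [LBK] converts adaptive subtractive adversaries into additive ones.

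Let $\phi$ be the probability that a test declares $\mathcal Q$. We may assume that $\phi$ is symmetric. For addition and replacement this holds because the output is shuffled. For deletion, the risk is convex in $\phi$ and invariant under permuting coordinates, so averaging over permutations does not increase it.

Let $O(\mathbf x)$ be the set of multisets that the adversary can produce from $\mathbf x$. The risk of $\phi$ is $\sup_p\mathbb E_pa_\phi+\sup_q\mathbb E_qb_\phi$, where
$$a_\phi(\mathbf x)=\max_{O(\mathbf x)}\phi,\qquad b_\phi(\mathbf x)=\max_{O(\mathbf x)}(1-\phi).$$
Put $r=k$ for addition and deletion, and $r=2k$ for replacement. Then
$$O(\mathbf x)\cap O(\mathbf x')\ne\emptyset\iff d(\mathbf x,\mathbf x')\le r.$$
Indeed, the smallest multiset containing both has size $n+d$, and the largest contained in both has size $n-d$. For replacement, the $d$ changes needed can be split between the two samples.

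It follows that $(a_\phi,b_\phi)$ is $r$-feasible, so every test has risk at least $R(n,r)$.

Conversely, let $(a,b)$ be $r$-feasible and put $\phi(\mathbf y)=\min\{a(\mathbf x):\mathbf y\in O(\mathbf x)\}$. Then $a_\phi\le a$. If $\mathbf y\in O(\mathbf x')$ and $\mathbf x$ attains this minimum, then $d(\mathbf x,\mathbf x')\le r$, so $1-\phi(\mathbf y)=1-a(\mathbf x)\le b(\mathbf x')$. Thus $b_\phi\le b$, and the risk $R(n,r)$ is attained. ∎

## 4. The adaptive part of Theorem 1

Throughout this section we assume (A).

### 4.1 Upper bound

**Proposition 6.** *If $r\le\tau n$, then $R(n,r)\le2e^{-nD_\tau/4}$.*

*Proof.* For $f\in[-1,1]^{\mathcal X}$, put $w(f)=\max_x f(x)_++\max_x(-f(x))_+$ and
$$J(f;p,q)=\mathbb E_p[f-f^2/2]-\mathbb E_q[f+f^2/2]-\tau w(f).$$
Equivalently, $J=\sum m(zf-f^2/2)-\tau w(f)$. Since $w(f^*)\le c_++c_-$, the identities (4) give $J(f^*;p,q)\ge D_\tau(p,q)$.

The function $J$ is continuous, concave in $f$ and affine in $(p,q)$, and both domains are compact and convex. By the minimax theorem, there is a single $f$ with $J(f;p,q)\ge D:=D_\tau$ for all $(p,q)\in\mathcal P\times\mathcal Q$. Put
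$$\alpha_0=\min_{p\in\mathcal P}\mathbb E_p[f-f^2/2],\qquad \alpha_1=\max_{q\in\mathcal Q}\mathbb E_q[f+f^2/2].$$
Then $\alpha_0-\alpha_1\ge D+\tau w(f)$.

Let $\bar f$ be the sample mean of $f$, and set
$$a=\mathbf 1\{\bar f\le\alpha_0-D/2\},\qquad b=\mathbf 1\{\bar f\ge\alpha_1+D/2\}.$$
If $a(\mathbf x)=b(\mathbf x')=0$, then $\bar f(\mathbf x)-\bar f(\mathbf x')>\tau w(f)$. If $d(\mathbf x,\mathbf x')\le r$, this difference is at most $rw(f)/n\le\tau w(f)$. So $(a,b)$ is $r$-feasible.

The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives
$$\mathbb E_pe^{-f/2}\le e^{-\alpha_0/2},\qquad \mathbb E_qe^{f/2}\le e^{\alpha_1/2}.$$
Markov's inequality applied to $e^{\mp n\bar f/2}$ now gives $\mathbb E_pa\le e^{-nD/4}$ and $\mathbb E_qb\le e^{-nD/4}$. ∎

### 4.2 Lower bound

We tilt $p$ and $q$ until they are within distance $\tau$ of each other. The tilt costs $O(D_\tau)$ per sample, and the adversary can then confuse the tilted samples with constant probability. This argument needs no slack in $\tau$.

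**Lemma 7.** *If $d_{\rm TV}(p,q)\le3/4$ and $\tau\ge0$, there are distributions $\tilde p,\tilde q$ with*
$$d_{\rm TV}(\tilde p,\tilde q)\le\tau,\qquad \max\{\chi^2(\tilde p\|p),\chi^2(\tilde q\|q)\}\le18D_\tau(p,q).$$

*Proof.* If $d_{\rm TV}(p,q)\le\tau$, take $p$ and $q$. Otherwise let $f=f^*$. The vector
$$p(1-f)-q(1+f)=m(z-f)$$
has positive part of mass $T_+(c_+)=\tau$ and negative part of mass $T_-(c_-)=\tau$. Its entries therefore sum to zero, so $\theta:=\mathbb E_pf=-\mathbb E_qf$. Also $2\theta=\sum mzf\ge0$.

Let $g=\min(p,q)/(1-d_{\rm TV}(p,q))$. This is a distribution with $g\le4p$ and $g\le4q$. Then
$$\tilde p=p(1-f)+\theta g,\qquad \tilde q=q(1+f)+\theta g$$
are distributions at total variation distance $\tau$.

In $L^2(p)$ we have $\|g/p\|\le2$ and $\theta\le\|f\|$, so $\|\tilde p/p-1\|\le3\|f\|$. By (4), $\chi^2(\tilde p\|p)\le9\,\mathbb E_pf^2\le18D_\tau(p,q)$. The argument for $q$ is the same. ∎

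The next lemma handles the rounding of the adversary's budget. We use the following inequality of Zubkov and Serov [ZS]. For $1\le r<n$ and $0<\tau<1$,
$$\Pr({\rm Bin}(n,\tau)\le r)\ge\Phi\Big({\rm sgn}(r/n-\tau)\sqrt{2nH(r/n,\tau)}\Big).$$
Here $\Phi$ is the standard normal distribution function and $H(x,\tau)=x\log\frac x\tau+(1-x)\log\frac{1-x}{1-\tau}$.

**Lemma 8.** *If $0\le\tau\le1/5$ and $r\ge0$ is an integer with $\tau n\le r+2$, then $\Pr({\rm Bin}(n,\tau)\le r)\ge0.107$.*

*Proof.* We may assume $\tau>0$ and $r<n$. Put $y=\tau n$. Since $(1-\tau)^{1/\tau}$ is decreasing in $\tau$, we have $(1-\tau)^n\ge0.8^{5y}$.

If $r=0$, the probability is at least $0.8^{10}>0.107$.

If $r=1$, it is at least $(1+y)\,0.8^{5y}$. This is decreasing in $y\ge0$, so it is at least $4\cdot0.8^{15}>0.14$.

Let $r\ge2$. If $r\ge y$, the cited inequality gives at least $1/2$. Otherwise
$$nH(r/n,\tau)=n\int_{r/n}^{\tau}\frac{u-r/n}{u(1-u)}\,du\le\frac54\int_0^2\frac{v}{2+v}\,dv=\frac52(1-\log2)<\frac{1.24^2}{2}.$$
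So the probability is at least $\Phi(-1.24)>0.107$. ∎

**Proposition 9.** *Let $0\le\tau\le\max\{1/5,t/2\}$, and let $r\ge0$ be an integer with $r\ge\tau n-2$. If $R(n,r)\le\beta$, then $nD_\tau\gtrsim L$.*

*Proof.* First let $\tau\le1/5$, and let $(a,b)$ attain $R(n,r)$. Consider any $(p,q)\in\mathcal P\times\mathcal Q$ with $d_{\rm TV}(p,q)\le3/4$, and take $\tilde p,\tilde q$ from Lemma 7.

Couple $n$ draws from $\tilde p$ with $n$ draws from $\tilde q$, using a maximal coupling independently in each coordinate. By Lemma 8, the two samples differ in at most $r$ coordinates with probability at least $0.107$. Feasibility gives
$$\mathbb E_{\tilde p}a+\mathbb E_{\tilde q}b\ge0.107.$$
The quantity $K=e^{18nD_\tau(p,q)}-1$ bounds both $\chi^2(\tilde p^{\otimes n}\|p^{\otimes n})$ and $\chi^2(\tilde q^{\otimes n}\|q^{\otimes n})$. By Cauchy–Schwarz, $\mathbb E_{\tilde p}a\le\mathbb E_pa+\sqrt{K\,\mathbb E_pa}$, and likewise for $b$. Hence
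$$0.107\le\beta+\sqrt{2K\beta}.$$
Since $\beta\le0.1$, we get $K\ge c_0/\beta$ with $c_0=10^{-5}$. By concavity of the logarithm,
$$18nD_\tau(p,q)\ge\log(1+c_0/\beta)\ge c_0L. \tag{5}$$

If a pair minimising $D_\tau$ has distance at most $3/4$, then (5) proves the claim. Otherwise (2) gives $D_\tau\ge0.55^2/2>1/7$. If $\beta=1/10$, the claim then follows from $n\ge1$. If $\beta<1/10$, assumption (A) provides a pair at distance at most $3/4$. That pair has $D_\tau(p,q)\le1\le7D_\tau$, and (5) applies to it.

Finally let $1/5<\tau\le t/2$. Since $R(n,0)\le R(n,r)\le\beta$, the case $\tau=0$ gives $nD_0\gtrsim L$. By (2), $D_\tau\ge1/50\ge D_0/50$. ∎

### 4.3 Conclusion

By Theorem 4, the minimax risk at sample size $n$ is $R(n',r)$, with the following parameters.

| Model and level | $r$ | $n'$ |
|---|---|---|
| ATV at $\tau/2$ | $2\lfloor\tau n/2\rfloor$ | $n$ |
| ASub at $\tau$ | $\lfloor\tau n\rfloor$ | $n$ |
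| AHub at $\tau/(1+\tau)$ | $\lfloor\tau n/(1+\tau)\rfloor$ | $n-r$ |

In each row $\tau n'-2\le r\le\tau n'$ and $2n/3\le n'\le n$. For the last row, use $\tau\le1/2$ and
$$\tau n'-r=(1+\tau)\Big(\frac{\tau n}{1+\tau}-r\Big).$$
By Proposition 6, every $n\ge6\log(2/\beta)/D_\tau$ suffices. Rounding up is harmless because $D_\tau\le1$. By Proposition 9, every sufficient $n$ satisfies $n\gtrsim L/D_\tau$. This proves the three adaptive formulas.

Taking $\tau=0$ also gives a form of Le Cam's classical result [LC]:
$$\text{under (A), the uncontaminated sample complexity is }\asymp L/D_0. \tag{6}$$

## 5. The oblivious part of Theorem 1

Write $|\mu|$ for the total mass of a nonnegative vector $\mu$. Given $\sigma,\rho\ge0$ with $|\mu|-\sigma+\rho=1$, let $U(\mu,\sigma,\rho)$ be the set of distributions $p'$ with
$$|(\mu-p')_+|\le\sigma,\quad\text{or equivalently}\quad|(p'-\mu)_+|\le\rho.$$
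The TV, Hub and Sub neighbourhoods of $p$ are, respectively,
$$U(p,\varepsilon,\varepsilon),\qquad U((1-\varepsilon)p,0,\varepsilon),\qquad U((1+\varepsilon)p,\varepsilon,0).$$

The construction in the next proof is Huber's clipping [Hub]. See [VPJ] for the subtractive case, [Gül] for unequal TV radii, and [Haf] for a related construction. We give it in full, including the degenerate cases.

**Lemma 10.** *Let $U_0=U(\mu,\sigma_0,\rho_0)$ and $U_1=U(\nu,\sigma_1,\rho_1)$. Put*
$$\ell_+(s)=(1-s)\sigma_0+(1+s)\rho_1,\qquad \ell_-(s)=(1-s)\sigma_1+(1+s)\rho_0.$$
*Then*
$$\min_{p'\in U_0,\ q'\in U_1}D_0(p',q')=\int_0^1\big[(T_{\mu,\nu}-\ell_+)_++(T_{\nu,\mu}-\ell_-)_+\big]ds. \tag{7}$$

*Proof.* For every set $A$, we have $p'(A)\ge\mu(A)-\sigma_0$ and $q'(A)\le\nu(A)+\rho_1$. Since
$$T_{p',q'}(s)=\max_A\big[(1-s)p'(A)-(1+s)q'(A)\big],$$
we get $T_{p',q'}\ge(T_{\mu,\nu}-\ell_+)_+$. Together with the symmetric bound, this proves "$\ge$" in (7).

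For the converse, the mass constraints imply
$$\omega:=T_{\mu,\nu}(0)-\ell_+(0)=T_{\nu,\mu}(0)-\ell_-(0).$$

*Case $\omega\le0$.* Put $\xi=(\mu-\nu)_+$ and $\zeta=(\nu-\mu)_+$. Then $|\xi|\le\sigma_0+\rho_1$ and $|\zeta|\le\sigma_1+\rho_0$. Choose $\lambda,\lambda'\in[0,1]$ with
$$(1-\lambda)|\xi|\le\sigma_0,\quad\lambda|\xi|\le\rho_1,\quad(1-\lambda')|\zeta|\le\sigma_1,\quad\lambda'|\zeta|\le\rho_0,$$
and let $h=\min(\mu,\nu)+\lambda\xi+\lambda'\zeta$. If $|h|\le1$, any distribution above $h$ lies in $U_0\cap U_1$, by the first description of $U$. If $|h|\ge1$, any distribution below $h$ does, by the second. So the minimum in (7) is $0$.

*Case $\omega>0$.* Let $z=(\mu-\nu)/(\mu+\nu)$, with $z=0$ where $\mu+\nu=0$. Let $c\in(0,1]$ be the least $s$ with $T_{\mu,\nu}(s)\le\ell_+(s)$. By continuity, equality holds at $c$.

Unless $\sigma_0=\rho_1=0$, we choose a distribution $u$ supported on $\{z\ge c\}$ such that
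$$\ell_+(c)\,u=\big((1-c)\mu-(1+c)\nu\big)_+,\qquad \sigma_0u\le\mu. \tag{8}$$

- If $\ell_+(c)>0$, the equation defines $u$. In this case $c<1$, and $(1-c)\sigma_0u\le\ell_+(c)u\le(1-c)\mu$.
- If $\ell_+(c)=0$ and $\sigma_0>0$, then $\rho_1=0$ and $c=1$. Letting $s\uparrow1$ in $T_{\mu,\nu}(s)/(1-s)>\sigma_0$ gives $\mu(\{\nu=0\})\ge\sigma_0$. Take $u$ to be the normalised restriction of $\mu$ to $\{\nu=0\}$.

If $\sigma_0=\rho_1=0$, take $u=0$, which also satisfies (8).

Define $c'$ and $v$ in the same way with the two hypotheses exchanged. Then
$$p^*=\mu-\sigma_0u+\rho_0v\in U_0,\qquad q^*=\nu+\rho_1u-\sigma_1v\in U_1 .$$
By (8), $(1-c)p^*=(1+c)q^*$ on $\{z\ge c\}$. Similarly $(1-c')q^*=(1+c')p^*$ on $\{z\le-c'\}$. Elsewhere $(p^*,q^*)=(\mu,\nu)$.

It follows that $T_{p^*,q^*}(s)=0$ for $s\ge c$. For $s<c$, the vector $(1-s)p^*-(1+s)q^*$ is nonnegative on $\{z>s\}$ and nonpositive elsewhere. That set contains the support of $u$ and misses the support of $v$, so $T_{p^*,q^*}(s)=T_{\mu,\nu}(s)-\ell_+(s)$. The same reasoning applies to $T_{q^*,p^*}$, which proves "$\le$" in (7). ∎

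*Completion of the proof of Theorem 1.* Let $\tau\le1/2$, and take $\kappa=0,1,-1$ for TV, Hub and Sub respectively. At the levels stated in the theorem, the neighbourhood of $p$ is
$$U\Big(\frac{p}{1+\kappa\tau},\ \frac{(1-\kappa)\tau}{2(1+\kappa\tau)},\ \frac{(1+\kappa)\tau}{2(1+\kappa\tau)}\Big).$$
Thus $\ell_\pm(s)=(1+\kappa s)\tau/(1+\kappa\tau)$, and the right side of (7) equals $D^\kappa_\tau(p,q)/(1+\kappa\tau)$.

Let $\mathcal P'$ and $\mathcal Q'$ be the unions of these neighbourhoods over $\mathcal P$ and $\mathcal Q$. Each is a projection of a compact convex set of pairs, such as $(p,p')$, so it is compact and convex. They contain $\mathcal P$ and $\mathcal Q$, so they satisfy (A).

The oblivious problem is the uncontaminated problem for $\mathcal P'$ against $\mathcal Q'$. By (6), its sample complexity is
$$\asymp\frac{(1+\kappa\tau)L}{D^\kappa_\tau}\asymp\frac{L}{D^\kappa_\tau}.$$
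This is the claim for TV and Sub. For Hub, apply Lemma 5(1). ∎

**Remark (unequal levels).** The same argument applies when the two hypotheses have different contamination levels, or even different oblivious models. The sample complexity is then of order $L$ divided by the minimum of (7) over $\mathcal P\times\mathcal Q$. This case was left open in [VPJ].

**Remark (the range of $\tau$).** The adaptive formulas need some restriction on $\tau$, because of rounding. Take $p=(1,0)$, $q=(0.51,0.49)$ and $\tau=0.49$, so that $D_\tau=0$. The ATV adversary at level $\tau/2$ cannot alter a sample of size $4$, and $0.51^4<1/10$.

## 6. Proofs of Theorems 2 and 3

**The inequalities in Theorem 2.** Part 1 follows from (2) and Lemma 5(2).

For part 2, write $S=S_\tau$, which we may assume is positive. Since $2\int_0^1(1-s)\,ds=1$, we have $S_{\tau'}\ge S-(\tau'-\tau)$ for $\tau'\ge\tau$. Lemma 5(2) with $\tau'=\tau+S/2$ gives
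$$D_\tau\ge\frac{S^2}{4\tau+2S}.$$
If $S\ge2\tau$, then $D_\tau\ge S/4\ge S^{4/3}/4$. Otherwise $D_\tau\ge S^2/(8\tau)$. By (2) and $\tau\le t/2$, we also have $D_\tau\ge\tau^2/2$. Multiplying the square of the former bound by the latter gives $D_\tau^3\ge S^4/128$, so $D_\tau\ge S^{4/3}/6$.

**Derivation of (1).** The left inequalities follow from Theorem 1, the bound $D_\tau\le S_\tau$, and monotonicity in $\tau$. For the right ones, apply Lemma 5(2) with
$$(\tau,\tau')=\Big(2\varepsilon,\ \frac{(2+\delta)\varepsilon}{1+(2+\delta)\varepsilon}\Big)\quad\text{and}\quad\Big(\frac{\varepsilon}{1-\varepsilon},\ \frac{(1+\delta)\varepsilon}{1+(1+\delta)\varepsilon}\Big).$$
In both cases $1-\tau/\tau'\ge\delta/3-2\varepsilon\ge\delta/5$.

**The inequalities in Theorem 3.** The first statement is monotonicity together with Lemma 5(3). If $0<\tau\le t/2$ and $\tau'-\tau\le\tau^{3/2}/3$, then $D_\tau\ge\tau^2/2$, and so
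$$2(\sqrt{\tau'}-\sqrt\tau)\le\frac{\tau'-\tau}{\sqrt\tau}\le\frac\tau3\le\frac12\sqrt{D_\tau}.$$
Hence $D_{\tau'}\ge D_\tau/4$.

**Optimality.** We use the three-point family of [VPJ, §4]. For $0<\eta\le1/20$, let
$$p=(\tfrac12-5\eta,\ \tfrac12+4\eta,\ \eta),\qquad q=(\tfrac12,\ \tfrac12,\ 0).$$
Then $t=5\eta$, and
$$T_+(s)=(1-s)\eta+\big(4\eta-(1+4\eta)s\big)_+,\qquad T_-(s)=\big(5\eta-(1-5\eta)s\big)_+ .$$
Let $\tau=(1-\gamma)\eta$ with $\gamma\in[0,1]$, so that $\tau\le t/2$. In both $D_\tau$ and $S_\tau$, the function $T_-$ contributes $\Theta(\eta^2)$. The second summand of $T_+$ adds between $0$ and $8\eta^2$ to the contribution of the first. Therefore
$$D_\tau=\tfrac12\eta\gamma^2+\Theta(\eta^2),\qquad S_\tau=\tfrac12\eta\gamma+\Theta(\eta^2).$$

- *The order $\delta$.* Take $\delta\le1/4$, $\gamma=2\delta$ and $\eta\le\delta^2$. Then $D_\tau\asymp\eta\delta^2$. Since $(1+\delta)\tau\le(1-\delta)\eta$, we have $S_{(1+\delta)\tau}\ge\eta\delta/2$. Thus $D_\tau\lesssim\delta\,S_{(1+\delta)\tau}$.
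- *The exponent $4/3$.* Take $\gamma=\sqrt\eta$. Then $D_\tau\asymp\eta^2\asymp S_\tau^{4/3}$, and both tend to $0$ with $\eta$.
- *The scale $\tau^{3/2}$.* Take $\gamma=C\sqrt\eta\le1/2$ and $\tau'=\eta$. Then $\tau'-\tau\asymp C\tau^{3/2}$ and $D_\tau/D_{\tau'}\asymp1+C^2$, which is unbounded in $C$.

This completes the proofs of Theorems 2 and 3. ∎

## 7. Convexity cannot be dropped

The following example adapts to testing an idea of [BBKL], in which a rare symbol names the distribution.

**Proposition 11.** *Let $\beta=1/10$, let $0<\varepsilon\le1/10$, and let $M$ be a positive multiple of $10$. There are finite classes $\mathcal P,\mathcal Q$ with $t\ge9/10$ such that*
$$n_{\rm Hub}(1/3)\lesssim\frac1\varepsilon,\qquad n_{\rm TV}(\varepsilon')\lesssim\frac1{\varepsilon-\varepsilon'}\ \text{ for all }0\le\varepsilon'<\varepsilon,\qquad n_{\rm TV}(\varepsilon)\gtrsim\sqrt M .$$

*Proof.* Let $\mathcal X$ consist of $[M]$ and one extra symbol $k_B$ for each $B\subset[M]$ of size $M/10$. Let $\mathcal P$ contain only the uniform distribution on $[M]$. Let $\mathcal Q$ consist of the distributions that put mass $\varepsilon$ on some $k_B$ and spread the rest uniformly over $B$. The event $B\cup\{k_B\}$ shows that $t\ge9/10$.

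Consider Hub at level $1/3$, or TV at level $\varepsilon'$. Under $\mathcal P$, every $B$ has contaminated mass at most $0.4$. Under $\mathcal Q$, the true $B$ has mass at least $0.6$. Its symbol $k_B$ has mass at least $\theta$, where $\theta=2\varepsilon/3$ for Hub and $\theta=\varepsilon-\varepsilon'$ for TV.

Draw $\lceil4/\theta\rceil$ points and record the symbols $k_B$ that appear. Then draw $O(\log(2/\theta))$ fresh points, and declare $\mathcal Q$ if at least half of them lie in one recorded set $B$. Under $\mathcal Q$, the true symbol is missed with probability at most $e^{-4}$. Hoeffding's inequality and a union bound over the recorded sets give risk at most $1/10$.

At TV level $\varepsilon$, the adversary can present the uniform distribution on $B$. Choose $B$ uniformly at random. Under either hypothesis, a sample of size $n$ has a repeated point with probability at most $5n^2/M$. Given no repeat, it is a uniformly random tuple of distinct points of $[M]$. So every test has risk at least $1-5n^2/M$. ∎

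Since $M$ is arbitrary, no constant rescaling of $\varepsilon$ makes oblivious TV and Huber contamination comparable for general hypotheses. Jumps in sample complexity can also be arbitrarily large, which answers the question in [VPJ] about super-quadratic jumps.
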